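\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Local dominance in Top Trading Cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catonini and Xue showed that a locally strategy-proof mechanism implements the Top Trading Cycles rule. We give a short, self-contained proof. Once her opponents' strategies are fixed, a player in effect faces a shrinking sequence of menus that she cannot influence, and holds each choice until it drops off the menu. The mimicking strategy that local dominance requires is then given by a one-line formula. A separate short argument yields the three characterization theorems of the same paper.
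\end{abstract}

\section{Introduction}

\begin{quotation}
\textit{A bird in the hand is worth two in the bush. (Proverb)}
\end{quotation}

\bigskip

Under the Top Trading Cycles (TTC) rule, a player loses nothing by trying for her favorite object before she settles for a safer one (Roth, 1982). Seeing this takes some reasoning: Li (2017) showed that, in general, no mechanism implements the rule in obviously dominant strategies. Catonini and Xue (2023) proposed another standard of simplicity, \emph{local dominance}. A player compares two actions by what they yield if her part in the game ends now. For the case in which it goes on, she only checks what would happen if she made the same later moves after both. The main implementation result of Catonini and Xue, their Theorem 4, is that a dynamic version of TTC meets this standard.

The difficulty lies in the words ``the same later moves''. Suppose that a player names her favorite object $a$ instead of $b$, and that $a$ later goes to someone else. She must now do, stage by stage, whatever she would have done after naming $b$. But after naming $b$ she might have switched objects several times. She might also have traded and left, which would have changed the market and the behavior of the others. She cannot tell whether this would have happened. The original proof follows these possibilities through a recursive construction of her strategy.

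We remove the question of whether she has traded before we compare any actions. Fix the opponents' strategies, take the play in which our player stays in the market longest, and record its menus, freezing the record when she leaves. An object that she obtains in any other play never drops off this record. So every play obeys a single rule: \emph{she moves again exactly when her last choice drops off the record}. If $x_t$ is what she would name at stage $t$ after $b$, her play after $a$ is simply
\[
\text{$a$ as long as $a$ is on the record, and $x_t$ from then on.}
\]
All the requirements of local dominance can be read off this formula.

Sections 2 and 3 recall the definitions. Section 4 presents the mechanism and the theorem. Section 5, which is independent of Section 4, treats the other three theorems of Catonini and Xue. Section 6 explains what is borrowed and what is saved. The proofs are in the Appendix and rely on no outside result.

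\section{Framework}

We use the model of Catonini and Xue. A finite game with perfect recall begins with a move of nature and then runs for a fixed number of stages. At each stage the players, who know the stage, act simultaneously. Player $i$ has the action set $A_i^h$ at her information set $h$, and she is \emph{active} there if $|A_i^h|>1$.

A strategy $s_i$ selects an action at each information set of $i$ that its own earlier choices do not exclude. We write $H_i^*(s_i)$ for the active ones among them. A \emph{contingency} $s_{-i}$ consists of a move of nature and a strategy for each opponent. The pair $(s_i,s_{-i})$ induces a path $\zeta(s_i,s_{-i})$, and with it an outcome for $i$ and a payoff $U_i(s_i,s_{-i})$.

Let $S_{-i}(h)$ be the set of contingencies compatible with $h$, and let $S_i(h,a)$ be the set of strategies that are compatible with $h$ and play $a$ there. By perfect recall, any pair drawn from these two sets reaches $h$. For a non-empty set $E$ of contingencies, write
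\[
s_i'\geq_E s_i \quad\text{if}\quad \min_{s_{-i}\in E}U_i(s_i',s_{-i})\ \geq\ \max_{s_{-i}\in E}U_i(s_i,s_{-i}).
\]

\section{Local dominance}

The notions in this section are those of Catonini and Xue, in lighter notation. Fix an active information set $h$ of player $i$ and two actions $a,b\in A_i^h$.

\paragraph{Scenarios}
For $c\in A_i^h$, let $E_c$ be the set of contingencies in $S_{-i}(h)$ under which $i$ is never active again after playing $c$ at $h$. The \emph{scenarios} for $(a,b)$ are the non-empty sets among
\[
E_a\cap E_b,\qquad E_a\setminus E_b,\qquad E_b\setminus E_a,\qquad S_{-i}(h)\setminus(E_a\cup E_b).
\]

\paragraph{Mimicking}
A strategy $\overline{s}_i\in S_i(h,a)$ \emph{mimics} $s_i\in S_i(h,b)$ on $E\subseteq S_{-i}(h)$ if the following holds for every $s_{-i}\in E$. From the first stage after $h$ at which $i$ is active on $\zeta(\overline{s}_i,s_{-i})$, her actions on this path and on $\zeta(s_i,s_{-i})$ agree at every stage, forced actions included. If there is no such stage, nothing is required.

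\begin{definition}\label{def:local}
Action $a$ \textbf{locally dominates} $b$ if, for every scenario $E$ and every $s_i\in S_i(h,b)$, some $\overline{s}_i\in S_i(h,a)$ mimics $s_i$ on $E$ and satisfies the following:
\begin{enumerate}
\item if $E\subseteq E_a\cup E_b$, then $\overline{s}_i\geq_E s_i$;
\item otherwise, $\overline{s}_i$ and $s_i$ give $i$ the same outcome under each $s_{-i}\in E$.
\end{enumerate}
\end{definition}

An action that locally dominates all the others at $h$ is \emph{locally dominant}. A mechanism is \emph{locally strategy-proof} if a player who has always chosen such actions has one available whenever she is active. It \emph{implements} a rule if some profile of strategies made of locally dominant actions produces the allocation of the rule at every preference profile.

\section{Top Trading Cycles}

Each of $n$ players owns one object, and we give an object the same label as its owner. Nature selects a strict ranking of the objects for each player, whose payoff depends only on the object she receives and represents her ranking. The TTC rule is computed by Gale's algorithm (Shapley and Scarf, 1974). In each round, every remaining player points to the owner of her favorite remaining object, and the players on cycles leave with the objects they point to.

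\begin{theorem}[Catonini and Xue]\label{thm:ttc}
For every $n$, some locally strategy-proof mechanism implements the TTC rule. Specifically, in the mechanism below, naming one's favorite remaining object is locally dominant at every active information set, and the TTC allocation results when all players do so.
\end{theorem}

\paragraph{The mechanism}
There are $n$ stages. Let $O_t$ be the set of players, and of objects, remaining at stage $t$, with $O_1=\{1,\dots,n\}$. The \emph{menu} at stage $t$ is $O_t\cup\{*\}$. Action $j$ names object $j$, and action $*$ is a second way of naming one's own object.
\begin{itemize}
\item A player in $O_t$ chooses from the menu if $t=1$ or if her previous action is no longer on it. Every other player repeats her previous action.
\item An arrow is drawn from each player in $O_t$ to the owner of the object she names. The players on cycles, loops included, \emph{trade}: they leave with the objects they name. The rest form $O_{t+1}$.
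\item At stage $t$, a player knows only her ranking, her own past actions, and the menus of stages $1,\dots,t$.
\end{itemize}
All arrows stay within $O_t$, so there is a cycle whenever $O_t\neq\emptyset$. Hence every player trades by stage $n$, and she receives the object named by her stage-$n$ action.

This is the dynamic TTC mechanism of Catonini and Xue with the action $*$ added. The only role of $*$ is to ensure that a player who is asked to choose is active, even if she is the last one left (see Remark \ref{rem:star}).

\paragraph{The game as one player sees it}
The following proposition contains everything we need to know about cycles.

\begin{proposition}\label{prop:menus}
Fix a player $i$ and a contingency $s_{-i}$. There are sets $M_1\supseteq\dots\supseteq M_n$ such that, for every $s_i$, along $\zeta(s_i,s_{-i})$:
\begin{enumerate}
\item[(a)] $i$ is active at stage $t>1$ if and only if her previous action is not in $M_t$;
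\item[(b)] if $i$ is active at stage $t$, the menus of stages $1,\dots,t$ are $M_1,\dots,M_t$.
\end{enumerate}
\end{proposition}

After $i$ has traded, $M_t$ need not be the actual menu. For example, let $n=3$ and $i=1$, and suppose that player 2 names object 1 while player 3 names object 3. Then $M_2=M_3=\{1,2,*\}$, the menu that player 1 sees after trying for object 3. If she names object 2 instead, the market empties at once. Statement (a) still describes her play correctly: her choice stays in $M_2$ and $M_3$, and she never moves again. Having an object and waiting for it are thus covered by the same rule.

Theorem \ref{thm:ttc} follows quickly. The action $x_t$ that a given strategy takes at stage $t$ can be computed from $M_1,\dots,M_t$, and a player who is active at stage $t$ has seen these sets, whatever she did before. So she can name her favorite object $a$ and fall back on $x_t$ if $a$ disappears. She then receives either $a$ or the very object that the given strategy would have obtained. The Appendix gives the details.

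\begin{remark}\label{rem:star}
Without $*$, and with ``active'' meaning $|A_i^h|>1$, the mechanism is not locally strategy-proof for $n=3$.
\end{remark}

Indeed, let player 1 rank her own object last. If players 2 and 3 name each other's objects, she ends up with her own and has no further choice to make. If both name her object, she immediately gets whichever object she names. For any first action $a$ and any $b\in\{2,3\}\setminus\{a\}$, both contingencies therefore lie in $E_a\cap E_b$, and the worst outcome there after $a$ is worse than the best after $b$.

This is only a matter of convention. The original proof implicitly counts a player as active whenever she is asked to name a new object. Under that convention, our proof applies word for word to the original mechanism, with $*$ deleted.

\section{Dominance between actions}

Return to a general game, and fix a partition $\mathcal{S}$ of $S_{-i}(h)$. In the terminology of Catonini and Xue, $a$ \emph{dominates} $b$ given $\mathcal{S}$ if for each $s_i\in S_i(h,b)$ some $s_i'\in S_i(h,a)$ satisfies $s_i'\geq_E s_i$ for all $E\in\mathcal{S}$. If $s_i'$ may depend on $E$, then $a$ \emph{s-dominates} $b$. Dominance is called \emph{weak} for the partition into singletons and \emph{obvious} for the one-cell partition. For the partition into singletons, s-dominance is called \emph{wishful}. Their Theorems 1--3 can be merged into one statement.

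\begin{theorem}\label{thm:char}
Fix a strategy $\overline{s}_i$. For each $h\in H_i^*(\overline{s}_i)$ and $b\in A_i^h\setminus\{\overline{s}_i(h)\}$, fix a partition $\mathcal{S}(h,b)$ of $S_{-i}(h)$. The following conditions, each imposed on all such pairs $(h,b)$, are equivalent:
\begin{enumerate}
\item[(i)] $\overline{s}_i(h)$ s-dominates $b$ given $\mathcal{S}(h,b)$;
\item[(ii)] $\overline{s}_i(h)$ dominates $b$ given $\mathcal{S}(h,b)$;
\item[(iii)] $\overline{s}_i\geq_E s_i$ for all $s_i\in S_i(h,b)$ and $E\in\mathcal{S}(h,b)$.
\end{enumerate}
\end{theorem}

With one-cell partitions, (iii) is the definition of an obviously dominant strategy. With partitions into singletons, (iii) says that $\overline{s}_i$ is weakly dominant, that is, a best reply to every contingency, because a path that differs from $\zeta(\overline{s}_i,s_{-i})$ under the same $s_{-i}$ must leave it at some pair $(h,b)$. In these two cases, (ii)$\Leftrightarrow$(iii) is their Theorem 1. The equivalence (i)$\Leftrightarrow$(ii) is their Theorem 2. For singletons, (i)$\Leftrightarrow$(iii) gives their Theorem 3, which characterizes strategy-proofness by wishful dominance.

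\section{Comparison with the literature}

\subsection{Comparison with Catonini and Xue (2023)}

The original proof of Theorem \ref{thm:ttc} is the only earlier one we know. We take from it the mechanism and two facts: a player does not affect the others until she trades, and a chain of arrows leading to her survives until she trades. The second fact underlies their Claim 5 and is familiar from proofs that TTC is strategy-proof, which go back to Roth (1982).

The saving is in the construction of the mimicking strategy. Catonini and Xue first determine its action at the next active information set. To do so, they trace the successive objects that the player would have named after $b$, checking at each switch that she has not already traded and that the next object is the same in all compatible contingencies. They then extend the strategy to later information sets by a second induction, which again separates the cases in which she has and has not traded. Here the two facts are used once, in Proposition \ref{prop:menus}, before any information set or pair of actions is chosen. The strategy is then defined at all information sets at once, and the verification of local dominance never refers to cycles or to the time of trade.

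For Theorem \ref{thm:char}, we follow the plan of their proof of Theorem 2: show that $\overline{s}_i$ is weakly dominant, then use it as the continuation strategy. We replace backward induction with a standard extremal choice. Recording the conclusion as (iii) makes their Proposition 1 and the two inductions for their Theorem 1 unnecessary.

\subsection{Other related literature}

The idea closest to Proposition \ref{prop:menus} is the menu description of TTC by Gonczarowski, Heffetz and Thomas (2026). For the direct mechanism, they postpone the cycle of one player as long as possible and obtain a set of objects, independent of her report, from which she receives her favorite. Our longest play is a dynamic counterpart of that postponement. Local dominance requires the whole sequence of menus with its timing, and it requires this against arbitrary history-dependent strategies. Their argument uses the fact that the order in which cycles are cleared is immaterial, which we do not need.

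B\'{o} and Hakimov (2020) and Mackenzie and Zhou (2022) study broad classes of mechanisms in which players repeatedly pick from menus. Their results concern truthful equilibria and dominant strategies, which do not ask for stage-by-stage mimicking. Zhang (2026) develops a criterion related to local dominance, based on comparisons between neighboring strategies.

\section{Appendix}

\textbf{Proof of Proposition \ref{prop:menus}.} Among the paths $\zeta(s_i,s_{-i})$, as $s_i$ varies, let $z^*$ be one on which $i$ trades latest, say at stage $m$. Let $M_t$ be the menu at stage $\min\{t,m\}$ of $z^*$. These sets decrease, and all contain $M_m$.

Take any of the paths, $z$, and say that on it $i$ trades at stage $k\leq m$ with action $c$. Then $z$ and $z^*$ have the same menus and the same opponents' actions at stages $1,\dots,k$. Indeed, equal menus so far produce equal actions of the opponents; and before stage $k$ the cycles on both paths avoid $i$, so these actions determine the next menu. For $t\leq k$, (a) and (b) are therefore just the rules of the game.

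After stage $k$ of $z$, player $i$ is inactive and repeats $c$, so it remains to show that $c\in M_m$. At stage $k$ of $z$, and hence of $z^*$, a chain of opponents' arrows leads from the owner of the object named by $c$ to $i$. (The chain has no arrows if the object is her own.) Any cycle that meets this chain must follow it to $i$. So, until $i$ trades, nobody on the chain leaves, and no arrow of the chain can be redirected. The chain is thus intact at stage $m$ of $z^*$, and $c\in M_m$. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{thm:ttc}.} A favorite remaining object stays the favorite for as long as it remains. So, if all players name their favorites when active, the stages are the rounds of Gale's algorithm.

Fix an active information set $h$ of player $i$ at stage $\tau$; this fixes her ranking. Let $a\in A_i^h$ name her favorite remaining object, let $b\in A_i^h\setminus\{a\}$, and let $s_i\in S_i(h,b)$. For each $s_{-i}\in S_{-i}(h)$, take the sets $M_t$ of Proposition \ref{prop:menus}, and let $x_t$ be her stage-$t$ action on $\zeta(s_i,s_{-i})$.

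By (a) and (b), $x_t=x_{t-1}$ if $t>1$ and $x_{t-1}\in M_t$; otherwise, $x_t$ is the choice of $s_i$ after the menus $M_1,\dots,M_t$ and the actions $x_1,\dots,x_{t-1}$. Hence $x_t$ belongs to $M_t$ and depends on $s_{-i}$ only through $M_1,\dots,M_t$. By (b), $x_t$ is therefore known and available to $i$ at every active stage-$t$ information set that follows $h$. So we can define $\overline{s}_i\in S_i(h,a)$ to play $a$ at $h$, to play $x_t$ whenever $i$ is active at a stage $t$ after $h$, and to agree with $s_i$ at her other active information sets. For $t\geq\tau$, her action on $\zeta(\overline{s}_i,s_{-i})$ is
\begin{equation}\label{eq:mimic}
\overline{x}_t=
\begin{cases}
a & \text{if } a\in M_t,\\
x_t & \text{if } a\notin M_t.
\end{cases}
\end{equation}
The first line holds by (a). The second holds by definition if she is active at $t$. If she is not, she repeats $\overline{x}_{t-1}\in M_t$. This action is not $a$, so by induction it is $x_{t-1}$, which $s_i$ repeats as well.

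By (a), her next active stage after $a$ is the first $t$ with $a\notin M_t$. So (\ref{eq:mimic}) says that $\overline{s}_i$ mimics $s_i$ on all of $S_{-i}(h)$. Also by (a), for $c\in\{a,b\}$ we have $s_{-i}\in E_c$ if and only if $c\in M_n$. Now read (\ref{eq:mimic}) at $t=n$.
\begin{itemize}
\item On $E_a$, we have $\overline{x}_n=a$, while $x_n\in M_\tau=A_i^h$ never names a better object.
\item On $E_b\setminus E_a$, we have $\overline{x}_n=x_n=b$, so both payoffs equal the same constant.
\item On the rest of $S_{-i}(h)$, we have $\overline{x}_n=x_n$, so the outcomes coincide.
\end{itemize}
These are the requirements of Definition \ref{def:local}, so $a$ locally dominates $b$. $\blacksquare$

\bigskip

\textbf{Proof of Theorem \ref{thm:char}.} The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are immediate. Assume (i) and fix $s_{-i}$. Among the best replies to $s_{-i}$, choose one, $s_i$, whose path follows $\zeta(\overline{s}_i,s_{-i})$ longest. Suppose that the two paths differ. Then they split at some $h\in H_i^*(\overline{s}_i)$ where $b=s_i(h)\neq\overline{s}_i(h)$. Applying (i) to the cell that contains $s_{-i}$ gives $s_i'\in S_i(h,\overline{s}_i(h))$ with $U_i(s_i',s_{-i})\geq U_i(s_i,s_{-i})$. This is a best reply whose path, by perfect recall, follows $\zeta(\overline{s}_i,s_{-i})$ at least one stage longer, a contradiction.

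Thus $\overline{s}_i$ is a best reply to every contingency. Consequently, for any $s_i'$, $s_i$ and $E$, the relation $s_i'\geq_E s_i$ implies $\overline{s}_i\geq_E s_i$, and (i) yields (iii). $\blacksquare$

\end{document}
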